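# A character formula for arbitrary linear algebraic groups

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\mathbf k$ be an algebraic closure of a finite field $\mathbf F_q$ of characteristic $p$. Let $G$ be a linear algebraic group over $\mathbf k$, defined over $\mathbf F_q$, with Frobenius map $F$. The group $G$ need be neither connected nor reductive, and there is no condition on $p$ or $q$.

Let $Z$ be an $F$-stable torus in $G$, and let $A$ be an equivariant perverse sheaf on its centralizer $M$. Intermediate extension from the regular elements turns $A$ into a complex $\mathfrak K$ on $G$. If $G$ is reductive and $A$ comes from an isolated stratum, this is the complex studied by Lusztig. His character formula [L2, Theorem 16.14] expresses its characteristic function at $su$ through generalized Green functions of $Z_G(s)$.

Our first result, Theorem 2.4, is that this formula holds for every $G$, under two conditions on $A$ which are automatic in Lusztig's setting. The groups $Z_G(s)$ are then no longer reductive, so their Green functions have to be computed. Our second result, Theorem 5.6, does this when $A$ is monodromic along the unipotent radical of $M^0$. Each Green function is induced from a subgroup $H$, on which it is the product of an explicit Weil character and a generalized Green function of the *reductive* quotient of $H$. Section 6 shows that none of the three conditions on $A$ can be omitted.

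The closest earlier work concerns Moy–Prasad quotients of parahoric groups, with $Z$ a maximal torus and $A$ of rank one. Following a conjecture of Lusztig [L3], these complexes were studied by Bezrukavnikov and Chan [BC] and by Ivanov, Nie and Yu [INY]. Z. Yu [Y] proved the character formula for them in good characteristic, using a Howe factorization and the method of [L1]. For large $q$ he also related them to induced Weil–Heisenberg characters. (Our theorems apply to these complexes for all $p$ and $q$, and need no Howe factorization.)

Several tools are borrowed. The finite covering in 1.5 adapts [L2, 15.6], and the slice in 2.1 is standard. Section 3 follows the geometric Clifford theory of Boyarchenko, Drinfeld and Deshpande [Bo], [BD], [D2]; its exactness statement has a counterpart in [BC]. Lemma 4.2 is a relative form of the geometric Stone–von Neumann theorem, see [GH], [D1]. Formula 5.4(b) resembles the character formulas of Gérardin [G].

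## Contents

1. Generalized Green functions.
2. The characteristic function of $\mathfrak K$.
3. Reduction to a Heisenberg pair.
4. Weil kernels.
5. The values of the Green functions.
6. Counterexamples.

## 1. Generalized Green functions

**1.1.** Complexes are objects of the bounded derived category $\mathcal D(X)$ of constructible $\bar{\mathbf Q}_\ell$-sheaves, $\ell\ne p$. Finite bijective morphisms induce equivalences of these categories and are treated as isomorphisms. If a morphism $f$ is given by a formula, we write $K(f(a,b))$ for $f^*K$. The symbol $\int_a$ denotes direct image with compact support under the projection forgetting $a$.

A Weil structure on $K$ is an isomorphism $F^*K\to K$, and $\chi_K$ is the resulting alternating sum of traces on stalks. Tate twists are omitted from isomorphisms which do not involve Weil structures.

For $f$ quasi-finite and $K$ perverse, let $f_{!*}K$ be the image of ${}^pH^0f_!K\to{}^pH^0f_*K$. We extend $f_{!*}$ to shifted perverse sheaves so that it commutes with shifts. It is transitive and commutes with smooth base change. It is $f_*$ for a finite morphism and the intermediate extension for an immersion. For an action of a connected group, morphisms and subquotients of equivariant perverse sheaves are equivariant. See [BBD, 1.4, 2.2, 4.2].

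**1.2.** Subgroups are closed and reduced. We write $g=g_sg_u$ for the Jordan decomposition, $X^{\rm un}$ for the set of unipotent elements of $X\subset G$, and $R_u$ for the unipotent radical.

We use the following standard facts ([B, §§9, 11], [St, §§7, 8]). Centralizers of tori in connected groups are connected. Every element of $G$ normalizes a Borel subgroup of $G^0$. If $s$ is semisimple, then $Z_G(s)$ has Lie algebra $\mathfrak g^s$, and it is reductive if $G$ is. If $s$ normalizes a connected unipotent group $N$, then $N^s$ is connected and the semisimple elements of $sN$ are $N$-conjugate to $s$.

Let a cocharacter $\nu$ normalize a group $K$. We denote its centralizer in $K^0$ by $K^\nu$. The connected unipotent subgroups contracted to $1$ by $\nu$ and by $\nu^{-1}$ are denoted by $K_{\nu>0}$ and $K_{\nu<0}$. These subgroups are compatible with quotients. The product map $K_{\nu<0}\times K^\nu\times K_{\nu>0}\to K^0$ is an open immersion, and it is an isomorphism if $K$ is unipotent [CGP, 2.1].

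**1.3.** Fix a torus $Z\subset G$. Put $M=Z_G(Z)$, $L=M\cap G^0=M^0$ and $U_L=R_u(L)$.

Let $M^*$ be the set of $y\in M$ such that $\mathrm{Ad}(y)-1$ is invertible on $\mathfrak g/\mathfrak l$, or equivalently $Z_G(y_s)^0\subset L$. It is open and stable under translation by $U_L$. It meets every coset $Zy$, because $Z$ has no zero weight on $\mathfrak g/\mathfrak l$. Put
$$\tilde Y=\{(g,xL)\in G\times G^0/L;\ x^{-1}gx\in M^*\},\qquad \pi(g,xL)=g.$$
Computing the differential shows that $\pi:\tilde Y\to G$ is étale.

(a) *If $N$ is a connected unipotent subgroup normalized by $M$, then conjugation gives an isomorphism $N\times^{N\cap L}M^*\to M^*N$.*

The map is étale, so it suffices to prove bijectivity. Let $y\in M^*$ and $n\in N$. After conjugating $yn$ by $N$ we have $(yn)_s=y_s$, and then $n\in N^{y_s}\subset L$. This gives surjectivity. If $a\in N$ and $aya^{-1}\in M^*$, then $ay_sa^{-1}\in y_s(N\cap L)$. After multiplying $a$ by an element of $N\cap L$ we therefore have $a\in N^{y_s}\subset L$. This gives injectivity.

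**1.4.** Let $A$ be a shifted perverse sheaf on $M$, equivariant under conjugation by $L$. The complex $A(x^{-1}gx)$ descends to a shifted perverse sheaf $\tilde A$ on $\tilde Y$. Define
$$\mathfrak K=\mathfrak K_G(A)=\pi_{!*}\tilde A.$$
If $Z$ is $F$-stable, a Weil structure on $A$ induces one on $\mathfrak K$. We consider two conditions.

(i) For some $n$ prime to $p$, $A$ is equivariant for the action $z:y\mapsto z^ny$ of $Z$.

(ii) The semisimple parts of the elements of $\operatorname{supp}A$ map to finitely many conjugacy classes of $M/Z$.

Under (i) every subquotient of $A$ has $Z$-stable support. Hence:

(a) *If (i) holds, $A$ is the intermediate extension of its restriction to any open set which meets every $Z$-coset in $\operatorname{supp}A$.*

Suppose that $G$ is reductive and that $(L,S,\mathcal E)$ is as in [L2, 16.1]. Take $Z={}^\delta\mathcal Z_L^0$ and $A=IC(\bar S,\mathcal E)$. Then $Z_{G^0}(Z)=L$, and (i), (ii) hold, by [L2, 1.10, 1.22] and the definition of $\mathcal S(S)$. By transitivity of $f_{!*}$, our $\mathfrak K$ is Lusztig's complex $IC(\bar Y,\pi_!\tilde{\mathcal E})$.

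**1.5.** Embed $G$ in $GL(E)$ over $\mathbf F_q$, and let $E=\bigoplus E_\alpha$ be the weight decomposition under $Z$. Let $\mathfrak c$ be the variety of characteristic polynomials of elements of $GL(E)$. Let $\mathfrak c_Z$ be the product of the analogous varieties for the $GL(E_\alpha)$.

We have an obvious map $\kappa:M\to\mathfrak c_Z$, and multiplication of polynomials is a finite morphism $\mathfrak c_Z\to\mathfrak c$. The point $o=\kappa(1)$ is the only point above the characteristic polynomial of $1$.

**Lemma 1.6.** *Let $(\mathfrak c',o')$ be an étale neighbourhood of $o$ in $\mathfrak c_Z$. An isomorphism between the inverse images of $A$ and $A'$ on $M\times_{\mathfrak c_Z}\mathfrak c'$ induces an isomorphism $\mathfrak K_G(A)|_{G^{\rm un}}\cong\mathfrak K_G(A')|_{G^{\rm un}}$. It respects Weil structures if the data are defined over $\mathbf F_q$.*

Factor $\pi$ as $\tilde Y\xrightarrow{\pi'}G\times_{\mathfrak c}\mathfrak c_Z\to G$, where $\pi'(g,xL)=(g,\kappa(x^{-1}gx))$. The second map is finite, and the inverse image of $G^{\rm un}$ under it is $G^{\rm un}\times\{o\}$. Thus $\mathfrak K_G(A)|_{G^{\rm un}}$ is the restriction of $\pi'_{!*}\tilde A$ to the fibre over $o$. This may be computed after base change to $\mathfrak c'$. ∎

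**1.7.** The map $\kappa|_Z$ is finite and injective, and $\kappa(zv)=\kappa(z)$ for $z\in Z$, $v\in M^{\rm un}$. Hence the product map $Z\times M^{\rm un}\to M$ is finite and injective.

Let $\mathcal F$ be an $L$-equivariant shifted perverse sheaf on $M^{\rm un}$. Let $\mathcal F^1$ be the complex supported on $ZM^{\rm un}$ with $\mathcal F^1(zv)=\mathcal F(v)$. If $Z$ is $F$-stable and $\mathcal F$ has a Weil structure, we define the *generalized Green function*
$$Q_{Z,G,\mathcal F}(u)=\chi_{\mathfrak K_G(\mathcal F^1)}(u),\qquad u\in (G^{\rm un})^F.$$
In the situation of [L2, 15.12] this is Lusztig's function, with $\mathcal F$ the intersection cohomology complex of his local system.

**Proposition 1.8.** *Suppose that $A$ satisfies (i) and is supported on $ZM^{\rm un}$. Then $\mathcal F=A|_{M^{\rm un}}$ is shifted perverse, and $\mathfrak K_G(A)|_{G^{\rm un}}\cong\mathfrak K_G(\mathcal F^1)|_{G^{\rm un}}$, compatibly with Weil structures when these are given.*

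By (i) we have $A(z^nv)\cong\mathcal F(v)$ on $Z\times M^{\rm un}$, so $\mathcal F$ is shifted perverse. There is only one such isomorphism which is the identity at $z=1$, so it respects Weil structures.

Since $\kappa|_Z$ is finite and injective, the henselization of $Z$ at $1$ is a base change of the henselization of $\mathfrak c_Z$ at $o$. Hence, for some étale neighbourhood $(\mathfrak c',o')$, the projection $Z\times_{\mathfrak c_Z}\mathfrak c'\to Z$ has an $n$-th root equal to $1$ at $(1,o')$. If $Z$ is $F$-stable, these can be taken over $\mathbf F_q$. Over $\mathfrak c'$ we obtain $A\cong\mathcal F^1$, and 1.6 applies. ∎

## 2. The characteristic function of $\mathfrak K$

**2.1.** Assume that $A$ satisfies (i) and (ii). Fix a semisimple $s\in G$, and put $G'=Z_G(s)$ and
$$\mathcal U=\{h\in G';\ \mathrm{Ad}(sh)-1\text{ is invertible on }\mathfrak g/\mathfrak g'\}.$$
This open set contains $G'^{\rm un}$. The map $G^0\times\mathcal U\to G$, $(x,h)\mapsto xshx^{-1}$, is smooth. Smooth base change therefore gives:

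(a) *Let $f:X\to G$ be quasi-finite and $G^0$-equivariant, and let $K$ be an equivariant shifted perverse sheaf on $X$. Then $K|_{f^{-1}(s\mathcal U)}$ is shifted perverse, and the formation of $f_{!*}K$ commutes with restriction to $s\mathcal U$.*

**2.2.** Let $\mathcal X=\{x\in G^0;\ x^{-1}sx\in M\}$. Then $\mathcal X/L$ is the set of fixed points of $s$ in $G^0/L\subset G/M$. As $s$ is semisimple, $\mathfrak g'$ maps onto each of its tangent spaces. So the $G'^0$-orbits in $\mathcal X/L$ are open and closed, and $\Gamma=G'^0\backslash\mathcal X/L$ is finite.

For $x\in\mathcal X$ put
$$Z_x=xZx^{-1}\subset G',\qquad M_x=Z_{G'}(Z_x),\qquad L_x=M_x^0.$$
Define a complex on $M_x$ by $A_x(y)=A(x^{-1}syx)$, and let $\mathcal F_x=A_x|_{M_x^{\rm un}}$.

**Proposition 2.3.** *Each $\mathcal F_x$ is shifted perverse, and*
$$\mathfrak K_G(A)(su)\cong\bigoplus_x\mathfrak K_{G'}(\mathcal F_x^1)(u)\qquad(u\in G'^{\rm un}),$$
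*where $x$ runs over representatives of $\Gamma$.*

Let $O_x=\{y\in M_x\cap\mathcal U;\ x^{-1}syx\in M^*\}$. This is an open subset of the set $M_x^*$ defined for $G'$.

Let $(sh,xL)\in\tilde Y$ with $h\in\mathcal U$. Since $\mathfrak g^{sh_s}\subset\mathfrak g'$, we have $Z_G(sh_s)^0\subset G'$. This group contains $xZx^{-1}$, so $x\in\mathcal X$. Hence $\pi^{-1}(s\mathcal U)$ is a disjoint union of open and closed pieces indexed by $\Gamma$. The piece containing $x$ is identified with
$$\{(h,aL_x)\in G'\times G'^0/L_x;\ a^{-1}ha\in O_x\}$$
by $(h,aL_x)\mapsto(sh,axL)$. Indeed this map is bijective, and both sides are étale over $\mathcal U$. Writing $j:O_x\to M_x$ for the inclusion, we obtain from 2.1(a)
$$\mathfrak K_G(A)(sh)\cong\bigoplus_x\mathfrak K_{G'}(j_{!*}j^*A_x)(h)\qquad(h\in\mathcal U).\tag{a}$$

Choose a faithful representation $r$ of $Z_{GL(E)}(Z_x)/Z_x$. By (ii), the eigenvalues of $r(sy)$, for $y\in\operatorname{supp}A_x$, lie in a finite set. So do those of $r(y)$, since $y$ commutes with $s$. The characteristic polynomial of $r(y)$ is a regular function of $\kappa(y)\in\mathfrak c_{Z_x}$, and $r(y)$ is unipotent exactly when $y\in Z_xM_x^{\rm un}$. Thus $A_x=A_x'\oplus A_x''$, where $A'_x$ is supported on $Z_xM_x^{\rm un}$ and $A''_x$ vanishes over a neighbourhood of $o$. By 1.6, $A_x''$ contributes nothing to (a) at unipotent elements.

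By 2.1(a) applied to $xMx^{-1}$, the complex $A_x$ is shifted perverse on $M_x\cap\mathcal U$. The $Z_x$-translates of this set cover $\operatorname{supp}A'_x$, so by (i) $A'_x$ is shifted perverse on $M_x$. For unipotent $v\in M_x$, each of the two conditions defining $O_x$ holds on a nonempty open subset of $Z_xv$. Hence $j_{!*}j^*A'_x=A'_x$ by 1.4(a). Now apply 1.8 to $A'_x$. ∎

**Theorem 2.4.** *Let $G$ be any linear algebraic group over $\mathbf F_q$, and let $Z$ be an $F$-stable torus in $G$. Let $A$ satisfy (i), (ii) and have a Weil structure. For $s\in G^F$ semisimple and $u\in Z_G(s)^F$ unipotent,*
$$\chi_{\mathfrak K}(su)=\sum_{x\in (G^0)^F;\ x^{-1}sx\in M}\frac{|L_x^F|}{|(Z_G(s)^0)^F|\,|L^F|}\;Q_{Z_x,Z_G(s),\mathcal F_x}(u).$$

Frobenius permutes the summands in 2.3 as it permutes $\Gamma$, so only the $F$-stable double cosets $\eta$ contribute. For such an $\eta$ and any $x\in\eta^F$, the identifications in 2.3 respect Weil structures. The contribution of $\eta$ is therefore $Q_{Z_x,G',\mathcal F_x}(u)$. Finally, $\eta$ is homogeneous under $G'^0\times L$ with connected stabilizer $L_x$. By Lang's theorem, $|\eta^F|=|(G'^0)^F||L^F|/|L_x^F|$. ∎

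In Lusztig's situation (1.4), $\mathcal F_x$ vanishes unless $x^{-1}sx\in S_s$. In that case, by 2.1(a), it is the intersection cohomology complex of his local system on $\mathbf c_x$. So the theorem specializes to [L2, 16.14].

## 3. Reduction to a Heisenberg pair

**3.1.** We need three facts about local systems.

(a) *Let $f$ be smooth or proper, with nonempty connected fibres. Then $f^*$ is fully faithful on local systems, and its image consists of those which are constant on the fibres.*

This follows from base change, applied to the top cohomology sheaf of $f_!$ or to $R^0f_*$.

(b) *Suppose that a $\mathbf G_m$-action on a normal variety $X$ extends to a morphism $\mathbf A^1\times X\to X$. Then every equivariant local system $\mathcal R$ satisfies $\mathcal R(x)\cong\mathcal R(0\cdot x)$.*

Indeed the isomorphism $\mathcal R(t\cdot x)\cong\mathcal R(x)$ extends to $t=0$ by normality.

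A rank one local system $\mathcal R$ on a group is *multiplicative* if $\mathcal R(xy)\cong\mathcal R(x)\otimes\mathcal R(y)$. On a connected unipotent group it has $p$-power order. By (a), if its isomorphism class is invariant under an algebraic group of automorphisms, then it is equivariant for that group.

(c) Let $V\cong\mathbf G_a^d$ be a vector group. Let $V^*$ be its dual and $\mathcal P$ the Artin–Schreier local system of the pairing on $V\times V^*$. Families of multiplicative local systems on $V$ are classified, by means of $\mathcal P$, by morphisms to $V^*$ [Bo, Appendix]. (Such morphisms are taken between perfections, which does not affect sheaves.) Over any base, the Fourier transform with kernel $\mathcal P[d]$ is a t-exact equivalence, and the natural map from its $!$-version to its $*$-version is an isomorphism [La, 1.2, 1.3].

**Lemma 3.2.** (a) *Let $K$ normalize a connected group $N$, with $N\cap K$ connected. Let $\mathcal N,\mathcal K$ be multiplicative local systems on $N,K$ which agree on $N\cap K$, with $\mathcal N$ invariant under $K$. Then they extend to a multiplicative local system on $NK$.*

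(b) *Let $K$ be connected. A $K$-invariant multiplicative local system $\mathcal N$ on $R_u(K)$ extends uniquely to a multiplicative local system of $p$-power order on $K$.*

In (a), $\mathcal N\boxtimes\mathcal K$ is multiplicative on $N\rtimes K$ and constant on the fibres of the map to $NK$. It descends by 3.1(a).

For (b), let $\bar K=K/R_u(K)$, and consider the complex $C^\bullet=H^1(\bar K^\bullet,\mathbf Z/p^m)$ with the bar differential. For $m=1$, Artin–Schreier theory gives an exact sequence of complexes
$$0\to\mathbf F_p\to\mathcal O(\bar K^\bullet)\to\mathcal O(\bar K^\bullet)\to C^\bullet\to0.$$
Since $H^i(\bar K,\mathbf k)=0$ for $i>0$ [J, II.4], $C^\bullet$ is exact in positive degrees. The same follows for all $m$ by induction, since $H^2(-,\mathbf Z/p)$ vanishes on affine varieties.

Choose a section $\tau:\bar K\to K$ as a morphism of varieties, and put $\mathcal N'(u\tau(y))=\mathcal N(u)$. Then $\mathcal N'(xx')\otimes\mathcal N'(x)^{-1}\otimes\mathcal N'(x')^{-1}$ descends to a cocycle in $C^2$. Exactness in degree $2$ allows us to correct $\mathcal N'$ to a multiplicative local system. Exactness in degree $1$ gives uniqueness. ∎

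**3.3.** Let $Z$ be $F$-stable. We compute $Q_{Z,G,\mathcal F}$ on one component at a time. So let $\delta$ be an $F$-stable component of $M$ containing unipotent elements, and let $D=G^0\delta$. Assume that $\mathcal F\ne0$ is supported on $\delta^{\rm un}$. We may also assume that $D$ generates $G$.

From now on we assume that $\mathcal F$ is *monodromic*. This means that, for some multiplicative local system $\mathcal L$ on $U_L$,
$$\mathcal F(uv)\cong\mathcal L(u)\otimes\mathcal F(v)\qquad(u\in U_L).$$
For reductive $G$ this condition is empty.

Since $\mathcal F$ determines $\mathcal L$, the latter is $F$-stable and $L$-invariant. If $\mathcal F_v\neq0$, the isomorphism $\mathcal F(vu)\cong\mathcal F(uv)$ shows that $\mathcal L$ is invariant under $v$. Hence it is $M$-invariant.

Extend $\mathcal L$ to $L$ by 3.2(b). By uniqueness the extension is $F$-stable, $M$-invariant and trivial on $Z$. Translating it to the other components gives a multiplicative local system on $M$, again denoted by $\mathcal L$. Fix a Weil structure on $\mathcal L|_\delta$. Then
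$$\mathcal F(v)=\mathcal L(v)\otimes\bar{\mathcal F}(\bar v)$$
for an equivariant shifted perverse sheaf $\bar{\mathcal F}$, with Weil structure, on the unipotent elements of $\bar M=M/U_L$. We put $A=\mathcal F^1$ and $\bar A=\bar{\mathcal F}^1$, so that $A(y)=\mathcal L(y)\otimes\bar A(\bar y)$.

**3.4.** Fix a cocharacter $\lambda$ of $Z$ with $G^\lambda=L$. We write $K_+,K_-$ for $K_{\lambda>0},K_{\lambda<0}$.

Let $N$ be a connected unipotent subgroup normalized by $M$. Let $\mathcal L_N$ be the inverse image of $\mathcal L$ under the projection $N=N_-N^\lambda N_+\to N^\lambda$. We call $N$ *isotropic* if $\mathcal L_N$ is multiplicative. By 3.1(b), $\mathcal L_N$ is then the only $Z$-invariant multiplicative extension of $\mathcal L|_{N\cap L}$ to $N$. So it is $M$-invariant, and it is $F$-stable if $N$ is.

A *good pair* $(H,N)$ consists of an $F$-stable subgroup $H$ with $H=H^0M$ and an $F$-stable isotropic normal subgroup $N$ of $H$, such that $\mathcal L_N$ is $H$-invariant. For example, $(G,1)$ is good.

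Given a good pair, put $U=R_u(H^0)$ and
$$\beta(x,y)=\mathcal L_N(xyx^{-1}y^{-1}).$$
This is defined on $K\times K'$ whenever $K,K'\subset U$ are connected, contain $N$, and commute modulo $N$. It is multiplicative in each variable and descends to $K/N\times K'/N$.

We call $(H,N)$ a *Heisenberg pair* if $V=U/N$ is a vector group, $V^\lambda=0$, and $\beta$ identifies $V$ with $V^*$.

**Lemma 3.5.** *If a good pair $(H,N)$ is not a Heisenberg pair, then $H$ has an $F$-stable isotropic normal subgroup $N'\supsetneq N$ such that $N'/N$ is a vector group.*

Suppose first that $N'\supsetneq N$ is $F$-stable and normal, and that $N'/N$ is a vector group on which $\beta$ is trivial. By 3.2(a), $\mathcal L_N$ and the inverse image of $\mathcal L$ on $N'^\lambda N'_+$ extend to $NN'^\lambda N'_+$. This extension is $N'_-$-invariant, since $\beta$ is trivial. Apply 3.2(a) again, with the constant sheaf on $N'_-$. We find that $N'$ is isotropic.

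Now suppose that there is no such $N'$. Let $C$ be the largest central vector subgroup of $U/N$. Every nontrivial connected normal subgroup of $U/N$ meets $C$ in positive dimension. The homomorphism $U/N\to C^*$ defined by $\beta$ must therefore have finite kernel. Otherwise the identity component of the intersection of its kernel with $C$ would give an $N'$. Comparing dimensions, we see that $V=U/N$ equals $C$.

By 3.1(b), $\beta$ is trivial on $V^\lambda\times V_\pm$. It is trivial on $V^\lambda\times V^\lambda$ because $\mathcal L$ is multiplicative on $U^\lambda$. So the connected group $V^\lambda$ lies in the finite kernel and is zero. The kernel is finite and $Z$-stable, so it lies in $V^\lambda$ and is also zero. Thus $(H,N)$ is a Heisenberg pair. ∎

**3.6.** Let $N'$ be as in 3.5, and put $V'=N'/N$. The multiplicative extensions of $\mathcal L_N$ to $N'$ form a torsor under $V'^*$. We identify it with $V'^*$ by taking $\mathcal L_{N'}$ as origin. By 3.1(c), $H^0$ acts algebraically on it.

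Let $H_1^0$ be the connected stabilizer of the origin, and put $H_1=H_1^0M$. Then $(H_1,N')$ is a good pair. Moreover:

(a) *The orbit map $\iota:H^0/H_1^0\to V'^*$ is finite.*

Indeed $L\subset H_1^0$ contains a maximal torus of $H^0$. The orbit of the origin under a Borel subgroup containing this torus is an orbit of a unipotent group in an affine variety, hence closed. The flag variety is complete, so the $H^0$-orbit is closed as well.

**Proposition 3.7.** *For $g\in H^F$,*
$$\chi_{\mathfrak K_H(A)}(g)=\frac1{|(H_1^0)^F|}\sum_{x\in(H^0)^F;\ x^{-1}gx\in H_1}\chi_{\mathfrak K_{H_1}(A)}(x^{-1}gx).$$

Form $M^*$, $\tilde Y$ and $\pi$ for $H$. Factor $\pi$ as $\tilde Y\xrightarrow{\gamma}X\xrightarrow{\alpha}H$, where
$$X=\{(g,xH_1^0)\in H\times H^0/H_1^0;\ x^{-1}gx\in H_1\}.$$
By 1.4(a), $\gamma_{!*}\tilde A$ is the complex $\mathfrak K_{H_1}(A)(x^{-1}gx)$. By the trace formula and Lang's theorem, it suffices to identify $\alpha_!\gamma_{!*}\tilde A$ canonically with $\pi_{!*}\tilde A$.

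Consider the following property of a complex $K$ on $X$:
$$K(ng,x)\cong\mathcal L_{N'}(x^{-1}nx)\otimes K(g,x)\qquad(n\in N').\tag{a}$$
We have $\mathcal L_{N'}(x^{-1}nx)\cong\mathcal L_{N'}(n)\otimes\mathcal P(n,\iota(x))$. So if (a) holds, the complex $(\alpha_!K)(ng)$ on $N'\times H$ is, up to shift, $\mathcal L_{N'}$ tensored with the Fourier transform of $(1\times\iota)_*K$. The same holds for $\alpha_*$. By 3.1(c) and 3.6(a), $\alpha_!K\to\alpha_*K$ is an isomorphism, and $\alpha_!K$ is perverse if $K$ is.

By 1.3(a), $\tilde Y=\{(g,xLN');\ x^{-1}gx\in M^*N'\}$, so $N'$ acts on $\tilde Y$ by translating $g$. By 3.2(a), $\mathcal L$ and $\mathcal L_{N'}$ extend to a multiplicative local system on $MN'$. The complex $\tilde A$ is the tensor product of this local system with the inverse image of $\bar A$, evaluated at $x^{-1}gx$. Hence $\tilde A$ satisfies (a).

Consequently $\gamma_!\tilde A$ and $\gamma_*\tilde A$ satisfy (a), and so do all subquotients of their perverse cohomology sheaves. On these objects $\alpha_!=\alpha_*$ commutes with ${}^pH^0$ and with taking images. This gives the required identification. ∎

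Starting from $(G,1)$ and repeating 3.5 and 3.6, we reach a Heisenberg pair, because $\dim N$ increases at each step.

## 4. Weil kernels

**4.1.** Let $(H,N)$ be a Heisenberg pair, and put $\bar H=H/U$. For a variety $Y$ over $\bar H$, put $H_Y=H\times_{\bar H}Y$, with projection $\rho:H_Y\to Y$. Let $\mathcal C(Y)$ be the full subcategory of $\mathcal D(H_Y)$ defined by
$$K(ncgc^{-1})\cong\mathcal L_N(n)\otimes K(g)\qquad(n\in N,\ c\in U).$$
Since connected unipotent groups are affine spaces, equivariance under them is a property of a complex and not an additional structure.

Let $\nu$ be a cocharacter of $H$ with $V^\nu=0$. Put $\Lambda_+=NU_{\nu>0}$ and $\Lambda_-=NU_{\nu<0}$. By 3.1(b), $\beta$ is trivial on $V_{\nu>0}$ and on $V_{\nu<0}$, so it puts these two groups in duality.

Let $\mathcal M$ be the inverse image of $\mathcal L_N$ under $U=U_{\nu<0}U^\nu U_{\nu>0}\to U^\nu\subset N$. By 3.1(b) and 3.2(a), it restricts to $\mathcal L_N$ on $N$, and
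$$\mathcal M(r_-xr_+)\cong\mathcal M(r_-)\otimes\mathcal M(x)\otimes\mathcal M(r_+)\qquad(r_\pm\in\Lambda_\pm).$$

**Lemma 4.2.** *Suppose that $Y\to\bar H$ lifts to a product $\tau_-\tau_+$ of morphisms $Y\to H$, where the values of $\tau_-$ stabilize $V_{\nu<0}$ and those of $\tau_+$ stabilize $V_{\nu>0}$. Put*
$$\Phi(K)=\int_{x\in U}K(\tau_-x\tau_+)\otimes\mathcal M(x)^{-1}.$$
*Then $\Phi[\dim N]:\mathcal C(Y)\to\mathcal D(Y)$ is a t-exact equivalence.*

First let $K$ satisfy only the condition on translation by $N$. Then $K(\tau_-x\tau_+)=\mathcal M(x)\otimes K_0(x)$, with $K_0$ an arbitrary complex on $Y\times V$. Define a complex on $Y\times U\times U$ by
$$\hat K(a,b)=\int_{x\in U}K(\tau_-axb^{-1}\tau_+)\otimes\mathcal M(x)^{-1}.$$
It satisfies
$$\hat K(ar_-,br_+)\cong\mathcal M(r_-)\otimes\mathcal M(r_+)^{-1}\otimes\hat K(a,b).\tag{a}$$
Restriction to $a\in U_{\nu>0}$, $b\in U_{\nu<0}$ identifies the complexes satisfying (a) with the complexes on $Y\times V_{\nu>0}\times V_{\nu<0}$. For such $a,b$, reordering the factors of $a^{-1}xb$ gives
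$$\mathcal M(a^{-1}xb)\cong\mathcal M(x)\otimes\beta(x,a+b)\otimes\beta(b,a).$$
So $\hat K$ is the Fourier transform of $K_0$, up to a shift and a rank one local system. Hence $K\mapsto\hat K$ is an equivalence onto the complexes satisfying (a).

Apply this equivalence over $Y\times U$. We see that $K\in\mathcal C(Y)$ if and only if $\hat K$ is also invariant under
$$(a,b)\mapsto(\tau_-^{-1}c\tau_-\,a,\ \tau_+c\tau_+^{-1}\,b),\qquad c\in U.$$
Together with (a), this is an equivariance condition for $U\times\Lambda_-\times\Lambda_+$. This group acts transitively on the fibres $U\times U$. The stabilizer of $(1,1)$ is $\Lambda_-\cap\Lambda_+=N$, and the multiplicative local system in (a) is trivial on it. Restriction to $(1,1)$ is therefore an equivalence with $\mathcal D(Y)$, and $\hat K(1,1)=\Phi(K)$. Every step is t-exact up to a shift, and the shifts add up to $\dim N$. ∎

This proof uses only the invariance of $\mathcal L_N$ and the isomorphism $V\cong V^*$. Let $\mu$ be a cocharacter commuting with $\nu$. By 3.1(b), $V^\mu$ is orthogonal to $V_{\mu>0}$ and $V_{\mu<0}$, so $\beta$ is nondegenerate on it. Hence the lemma also applies to $N^\mu\subset U^\mu\subset Z_H(\mu)$.

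**4.3.** We call $\mathcal W\in\mathcal C(Y)$ a *Weil kernel* if, for every $Y'\to Y$, the functor $K\mapsto\mathcal W\otimes\rho^*K[\dim U]$ is a t-exact equivalence $\mathcal D(Y')\to\mathcal C(Y')$. This condition is local on $Y$.

The functor $\Phi$ commutes with base change, and $\Phi(\mathcal W\otimes\rho^*K)=\Phi(\mathcal W)\otimes K$. Therefore:

(a) *Where 4.2 applies, $\mathcal W$ is a Weil kernel if and only if $\Phi(\mathcal W)[\dim N+\dim U]$ is a rank one local system.*

Torsors under connected unipotent groups over affine varieties are trivial. So 4.2 applies, with $\nu=\lambda$, to the open set $\bar H_-\bar M\bar H_+$. The conjugates of this set cover $\bar H$. Indeed $\bar M\bar H_+$ is the normalizer of a parabolic subgroup and meets every component, and every element normalizes a Borel subgroup.

Thus Weil kernels exist locally, and any two differ by a rank one local system on $Y$. They have no negative self-extensions, so they can be glued [BBD, 3.2]. It also follows that:

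(b) *Over a normal variety, an isomorphism of Weil kernels on a dense open subset extends uniquely.*

The next lemma will allow us to descend Weil kernels. Its proof refines the usual proof of connectedness, for which see [Sp, Ch. II].

**Lemma 4.4.** *Let $g\in\bar H$, and let $\mathcal Q$ be a $g$-stable conjugacy class of parabolic subgroups of $\bar H^0$. Every local system on a connected component of the fixed point set $\mathcal Q^g$ is constant. If $g$ is unipotent, $\mathcal Q^g$ is connected.*

As in 2.2, $\mathcal Q^{g_s}$ is a disjoint union of open and closed orbits of $Z_{\bar H}(g_s)^0$. These are partial flag varieties of that group. So we may assume that $g$ is unipotent.

Let $\mathcal B$ be the variety of Borel subgroups. The fibres of $\mathcal B^g\to\mathcal Q^g$ are varieties of the form $\mathcal B^g$ for smaller reductive groups. By 3.1(a) it is enough to treat $\mathcal Q=\mathcal B$.

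Let $W$ be the Weyl group, and let $J$ be a $g$-orbit of simple reflections. Then $W_J^g=\{1,w_J\}$, where $w_J$ is the longest element. Let $p_J$ be the map from $\mathcal B^g$ to the variety of parabolic subgroups of type $J$.

Each nonempty fibre of $p_J$ is a point or a projective line. Indeed $J$ has type $A_1^m$ or $A_2^m$, and the fibre is the fixed point set of $g^m$ on the flag variety of one factor. For $A_1$ the assertion is clear. For $A_2$ we have $p=2$, and $g^m$ is given by a nondegenerate bilinear form on $\mathbf k^3$. If this form is symmetric, the fixed flags correspond to the isotropic lines, which form a projective line. Otherwise the form minus its transpose has rank $2$. Then $g^{2m}$ is regular unipotent and fixes only one flag.

Fix $B_0\in\mathcal B^g$. For $w\in W^g$, let $X_w$ be the set of $B\in\mathcal B^g$ in relative position $\le w$ to $B_0$. Every $w'\ne1$ in $W^g$ has the form $ww_J$ with $w$ minimal in $w'W_J$.

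In a $g$-stable parabolic subgroup of type $J$, the Borel subgroup nearest to $B_0$ is fixed by $g$. If its position is $y$, then all the other $g$-fixed Borel subgroups in this parabolic have position $yw_J$. It follows that $X_{w'}=p_J^{-1}p_J(X_w)$. It also follows that each fibre of $X_w\to p_J(X_w)$ is a point or a whole fibre of $p_J$.

By 3.1(a), the categories of local systems on $X_w$, $p_J(X_w)$ and $X_{w'}$ are equivalent. Since $X_1$ is a point, the lemma follows by induction on $w'$. ∎

## 5. The values of the Green functions

**5.1.** We keep the Heisenberg pair $(H,N)$, and put $\Delta=H^0\delta$. Bars denote images in $\bar H$. We have $U\cap L=U_L$ and $Z_{\bar H}(Z)=\bar M$, so $Q_{Z,\bar H,\bar{\mathcal F}}$ is defined.

Let $P=MH_+N$. By 3.2(a), $\mathcal L_N$ and the inverse image of $\mathcal L$ on $MH_+$ extend to a multiplicative local system $\mathcal L_P$ on $P$. The group $\bar P^0$ is parabolic in $\bar H^0$; it need not be $F$-stable. Form $M^*$ for $H$, put $\delta^*=\delta\cap M^*$, and define
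$$X=\{(g,x\bar P^0)\in\bar\Delta\times\bar H^0/\bar P^0;\ x^{-1}gx\in\bar P\},$$
$$X^*=\{(g,x\bar L)\in\bar\Delta\times\bar H^0/\bar L;\ x^{-1}gx\in\bar\delta^*\}.$$
The variety $X$ is smooth and irreducible. By 1.3(a), $X^*$ is open in $X$, and $H_{X^*}$ is the part of $\tilde Y$ (formed for $H$) lying over $\Delta$. Let $\tilde{\mathcal L}$ be the local system $\mathcal L(x^{-1}gx)$ on it.

Let $\Upsilon$ be the normalization of $\bar\Delta$ in $X^*$. It is defined over $\mathbf F_q$, finite over $\bar\Delta$, and contains $X^*$ as a dense open subset. By Zariski's main theorem, $X\to\bar\Delta$ factors through a proper map $f:X\to\Upsilon$ with connected fibres.

By 4.4, all local systems on these fibres are constant, and $\Upsilon\to\bar\Delta$ is bijective over $\bar\Delta^{\rm un}$. We may therefore regard $\Delta^{\rm un}$ as a closed subset of $H_\Upsilon$.

**Proposition 5.2.** *There is a Weil kernel $\mathcal W$ over $\Upsilon$, unique up to unique isomorphism, extending $\tilde{\mathcal L}$.*

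Uniqueness is 4.3(b). Let $\mathcal W_X$ be the direct image with compact support of $\mathcal L_P(x^{-1}gx)$ under
$$\{(g,xP^0)\in\Delta\times H^0/P^0;\ x^{-1}gx\in P\}\to H_X.$$
This map is an isomorphism over $X^*$, so $\mathcal W_X$ extends $\tilde{\mathcal L}$. Over the base point of $\bar H^0/\bar P^0$ we have
$$\mathcal W_X(g)=\int_{a\in U/NU_+;\ a^{-1}ga\in P}\mathcal L_P(a^{-1}ga).\tag{a}$$

We claim that $\mathcal W_X$ is a Weil kernel. By equivariance it suffices to check this for (a). Use 4.2 with $\nu=\lambda$, with $\tau_-=1$, and with $\tau_+=\tau$ a section $\bar\delta\bar H_+\to\delta H_+$. Represent $a$ by means of a section $V_-\to U_-$. In the integral defining $\Phi$, substitute $x=ar\tau a^{-1}\tau^{-1}$ with $r\in\Lambda_+$. The integrand becomes
$$\mathcal L_P(\tau)\otimes\beta(r,\tau a\tau^{-1})\otimes\mathcal M(\tau a^{-1}\tau^{-1})^{-1}.$$
Its integral over $r$ vanishes unless $\tau a\tau^{-1}\in\Lambda_+$, that is, unless $a=0$ in $V_-$. We obtain $\mathcal L_P(\tau)[-2\dim\Lambda_+]$. Since $2\dim\Lambda_+=\dim N+\dim U$, the claim follows from 4.3(a).

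Locally on $\Upsilon$, choose a Weil kernel $\mathcal W_0$. Then $\mathcal W_X=f^*\mathcal W_0\otimes\rho^*\mathcal R$ with $\mathcal R$ a rank one local system. By 5.1 and 3.1(a), $\mathcal R$ descends uniquely along $f$. Hence $\mathcal W_X$ descends uniquely over each such open set, and the descended kernels glue. ∎

By uniqueness, $\mathcal W$ has a Weil structure and a compatible $H^0$-equivariant structure. As it has no negative self-extensions, these make it a Weil object of the equivariant derived category. Let $\omega$ be the restriction of $\chi_{\mathcal W}$ to $(\Delta^{\rm un})^F$.

**Proposition 5.3.** *For unipotent $u\in\Delta^F$ we have $Q_{Z,H,\mathcal F}(u)=\omega(u)\,Q_{Z,\bar H,\bar{\mathcal F}}(\bar u)$.*

Let $K$ be the intermediate extension to $\Upsilon$ of the complex $\bar A(x^{-1}gx)$ on $X^*$. Then $\mathcal W\otimes\rho^*K$ is shifted perverse and restricts to $\tilde A$ on $H_{X^*}$. Its subobjects and quotients lie in $\mathcal C(\Upsilon)$, so they correspond to those of $K$. Hence it is the intermediate extension of $\tilde A$, with the same Weil structure.

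The direct images of $\mathcal W\otimes\rho^*K$ and $K$ under the finite maps $H_\Upsilon\to\Delta$ and $\Upsilon\to\bar\Delta$ are therefore $\mathfrak K_H(A)$ and $\mathfrak K_{\bar H}(\bar A)$. (For the second we use 1.4(a).) These maps are bijective over unipotent elements. ∎

It remains to find $\omega$. Let $\theta$ be the character of $N^F$ defined by $\mathcal L_N$.

**Proposition 5.4.** (a) *We have $\omega(nxgx^{-1})=\theta(n)\omega(g)$ for $n\in N^F$ and $x\in(H^0)^F$.*

(b) *For unipotent $v\in\delta^F$,*
$$\omega(v)=(-1)^{\dim(V_+^v\cap F(V_-^v))}\,q^{\frac12\dim V^v}\chi_{\mathcal L}(v).$$

(c) *Let $\mu$ be a cocharacter of $H$ defined over $\mathbf F_q$, and let $g\in\Delta^F$ be unipotent and commute with $\mu$. Then $\sum_{x\in U_{\mu>0}^F}\omega(xgy)$ is independent of $y\in H_{\mu>0}^F$.*

Part (a) expresses the equivariance of $\mathcal W$.

For (b), put $d=\dim V_-^v$. By duality $\dim V^v=2d$. The group $V_-^v$ is connected, since $\lambda$ contracts it.

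Let $K$ be the inverse image of $\mathcal W$ under the map $Z\to H_X\to H_\Upsilon$, $z\mapsto(zv,\bar P^0)$. This map commutes with $F$, because it does so on the dense open subset $j:Z^*\hookrightarrow Z$ where $zv\in\delta^*$. Its image is fixed pointwise under conjugation by $Z$. So $K$ is a $Z$-equivariant Weil complex for the trivial action of $Z$ on itself.

Put $\mathcal L'(z)=\mathcal L(zv)$. Restricting the integrand in 5.2(a) to $a=0$ gives an equivariant morphism $r:K\to\mathcal L'$. At $z=1$ the integral is taken over $V_-^v$, and the integrand is constant by 3.1(b). So $K_1$ is a line in degree $2d$, generated by the class of the point $0$. By the self-intersection formula, $r$ maps this line isomorphically onto
$$\mathcal L_v\otimes e\subset\mathcal L_v\otimes H_Z^{2d}(\mathrm{pt}),$$
where $e\neq0$ is the product of the weights of $Z$ on $\operatorname{Lie}V_-^v$.

This map commutes with Frobenius. Indeed the composite $K\to\mathcal L'\to j_*j^*\mathcal L'$ is determined by its restriction to $Z^*$, so it respects Weil structures. The second arrow respects them too, and it is injective on the equivariant cohomology of the stalks at $1$, since $Z$ acts trivially.

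Thus $F^*e=ce$ and $\omega(v)=c\,\chi_{\mathcal L}(v)$ for a rational number $c$. On the characters of $Z$, $F^*$ is $q$ times an automorphism of finite order, so $c=\pm q^d$. Evaluate $F^*e=ce$ at $\lambda$. The sign of $c$ is $(-1)^m$, where $m$ is the number of weights of $\operatorname{Lie}V_-^v$ which are positive on $F\circ\lambda$. We have
$$m=d-\dim(V_-^v\cap F(V_-^v))=\dim(V_+^v\cap F(V_-^v)),$$
which gives (b).

For (c), choose a Borel subgroup of $H^\mu$ normalized by $g$. Its product with $H_{\mu>0}U$ is a Borel subgroup $B$ of $H^0$ normalized by $g$. Choose a conjugate $\lambda'$ of $\lambda$ which commutes with $\mu$ and whose parabolic subgroup in $\bar H^0$ contains $\bar B$. Then $g$ normalizes this parabolic subgroup, so it stabilizes $V_{\lambda'>0}$.

Put $\nu=m'\mu+\lambda'$ with $m'$ large. Then $V^\nu=0$, and $V_{\nu>0}=V_{\mu>0}\oplus(V^\mu)_{\lambda'>0}$ is stable under $g$ and $H_{\mu>0}$. So 4.2 applies to $Y=H_{\mu>0}$ with $\tau_-=1$ and $\tau_+(y)=gy$, giving a functor $\Phi$. It also applies to $Z_H(\mu)$, with the same $Y$ and with $\tau_+=g$, giving a functor $\Phi^\mu$. The complex
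$$J(a,y)=\int_{x\in U_{\mu>0}}\mathcal W(axgy)\qquad(a\in U^\mu)$$
lies in the domain of $\Phi^\mu$, because $[U^\mu,H_{\mu>0}]\subset U_{\mu>0}$.

Let $b\in U_{\mu<0}$. Conjugating by $c\in U_{\mu>0}$ shows that $\int_x\mathcal W(baxgy)$ is isomorphic to its tensor product with $\beta(c,b)$. So it vanishes unless $b\in N$. Hence $\Phi(\mathcal W)\cong\Phi^\mu(J)$ up to shift.

Now $\Phi(\mathcal W)$ is a shifted local system on $Y$, equivariant under $\mu$. It is constant by 3.1(b). Since $\Phi^\mu$ is an equivalence, $J(a,y)\cong J(a,1)$. Thus $J(1,y)$ has geometrically constant cohomology sheaves, and its characteristic function is constant. This is (c). ∎

**5.5.** These properties identify $\omega$ with a Weil character. The pairing $\theta(xyx^{-1}y^{-1})$ on $V^F$ is nondegenerate. So $U^F$ has a unique irreducible representation $\mathcal S$ on which $N^F$ acts by $\theta$. Its dimension is $q^{\dim V/2}$.

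Choose an $F$-stable maximal torus in an $F$-stable Borel subgroup of $H^0$. Let $\mu$ be the cocharacter of this torus which lifts the sum of the positive coroots of $\bar H^0$. Choose a unipotent $g_0\in\Delta^F$ commuting with $\mu$; it exists by Lang's theorem. Then
$$\Sigma=\langle g_0\rangle\,(UH_{\mu>0})^F$$
is a Sylow $p$-subgroup of $H^F$. Every unipotent element of $\Delta^F$ is therefore $(H^0)^F$-conjugate into $\Sigma\cap\Delta=g_0(UH_{\mu>0})^F$.

The space $\mathcal S'$ of $U_{\mu>0}^F$-invariants in $\mathcal S$ is an irreducible representation of $(U^\mu)^F$. Let $H_{\mu>0}^F$ act trivially on it. Inducing from $(NU^\mu H_{\mu>0})^F$ extends $\mathcal S$ to $(UH_{\mu>0})^F$. This extension is $g_0$-stable, so it extends further to $\Sigma$. Let $\xi$ be the resulting character.

(a) *On $\Sigma\cap\Delta$, $\omega$ is a constant multiple of $\xi$. The constant is determined by 5.4(b).*

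Indeed, by 5.4(a) and Schur's lemma, $\omega=c(y)\xi$ on each coset $g_0yU^F$, $y\in H_{\mu>0}^F$. Choose $g\in g_0(U^\mu)^F$ with $\operatorname{tr}(g,\mathcal S')\neq0$. The sum in 5.4(c) equals $c(y)\,|U_{\mu>0}^F|\operatorname{tr}(g,\mathcal S')$, so $c(y)$ is constant. Finally, $\delta^F$ contains unipotent elements, and the values in 5.4(b) are nonzero.

For example, if $D=G^0$ and $\chi_{\mathcal L}(1)=1$, then $\omega=(-1)^{\dim(V_+\cap F(V_-))}\xi$ on $\Sigma$.

**Theorem 5.6.** *Let $G$ be any linear algebraic group over $\mathbf F_q$, and let $\mathcal F$ be monodromic, with notation as in 3.3. Let $(H,N)$ be a Heisenberg pair obtained from $(G,1)$ by the procedure of Section 3, and let $\bar H$ be the reductive quotient of $H$. For every unipotent $u\in D^F$,*
$$Q_{Z,G,\mathcal F}(u)=\frac1{|(H^0)^F|}\sum_{x\in(G^0)^F;\ x^{-1}ux\in H}\omega(x^{-1}ux)\;Q_{Z,\bar H,\bar{\mathcal F}}\bigl(\overline{x^{-1}ux}\bigr),$$
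*where $\omega$ is the Weil character described in 5.5 and normalized by 5.4(b).*

Apply 3.7 at each step of the procedure. By transitivity of induction, $Q_{Z,G,\mathcal F}$ is induced from $Q_{Z,H,\mathcal F}$. The latter is given by 5.3. ∎

**Corollary 5.7.** *In 2.4, suppose also that $A(uy)\cong\mathcal L(u)\otimes A(y)$ for a multiplicative local system $\mathcal L$ on $U_L$. Then 5.6 evaluates every term of 2.4. Thus all values of $\chi_{\mathfrak K}$ are expressed through Weil characters and generalized Green functions of reductive groups.*

The image of $x^{-1}L_xx$ in $L/U_L$ is the connected centralizer of a semisimple element, so it is reductive. Hence $x^{-1}R_u(L_x)x\subset U_L$, and $\mathcal F_x$ is monodromic. ∎

## 6. Counterexamples

**6.1.** Let $G$ be the group of matrices
$$\begin{pmatrix}1&x&c\\0&t&y\\0&0&1\end{pmatrix},\qquad t\ne0,$$
and let $Z$ be its diagonal torus. Then $M=L$ is defined by $x=y=0$. The map $\pi$ is an isomorphism onto the open set $t\ne1$. On that set, the matrix above is conjugate to the element of $L$ with coordinates $(t,\ c-xy/(t-1))$.

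Let $A$ be the constant sheaf on the curve $(t-1)c=1$ in $L$. It satisfies (ii) but not (i), and it vanishes on $L^{\rm un}$. The complex $\mathfrak K$ is the constant sheaf on the smooth hypersurface $(t-1)c-xy=1$, which contains rational unipotent elements. So 2.4 fails without (i), already for $s=1$.

**6.2.** Replace $G$ by $G\times\mathbf G_m$, with new coordinate $r$, and keep the same $Z$. Let $A$ be the constant sheaf on the surface $(r-1)c=1$ in $L$. It satisfies (i) but not (ii), and it vanishes on $L^{\rm un}$.

Now $\mathfrak K$ is the intersection cohomology complex of the hypersurface
$$(r-1)\bigl((t-1)c-xy\bigr)=t-1.$$
Every unipotent element is a smooth point of it. So 2.4 also fails without (ii).

**6.3.** One might hope to extend 5.6 by linearity to sheaves which are not monodromic, or to express $Q_{Z,G,\mathcal F}$ through $\chi_{\mathcal F}$ and a two-variable Green function. Neither is possible.

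Return to the group of 6.1, and let $u$ be the element with $t=x=1$, $y=c=0$. Fix a nontrivial character $\psi$ of $\mathbf F_q$. For $a\in\mathbf F_q$, let $\mathcal F_a$ be the Artin–Schreier sheaf on $L^{\rm un}=\mathbf G_a$ with characteristic function $\psi(ac)$. Then $Q_{Z,G,\mathcal F_0}=1$. For $a\ne0$, $G$ and its centre form a Heisenberg pair, and 5.6 gives $Q_{Z,G,\mathcal F_a}(u)=0$. Thus $\bigoplus_a\mathcal F_a$, with its Weil structure divided by $q$, has Green function $q^{-1}$ at $u$.

The skyscraper sheaf at $c=0$ has the same characteristic function as this sum. It gives the intersection cohomology complex of $(t-1)c=xy$, a variety which is smooth at $u$. Its Green function at $u$ is therefore $1$. Hence $\chi_{\mathcal F}$ does not determine $Q_{Z,G,\mathcal F}$ in general.
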